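# The wild monodromy of Painlevé V without confluence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klimeš computed how the nonlinear Stokes operators, the exponential torus and the monodromy of the fifth Painlevé equation act on its wild character variety. His proof degenerates Painlevé VI to Painlevé V on both sides of the Riemann–Hilbert correspondence. We give a direct proof, valid for all parameter values. Its analytic content is one contraction argument and the limits of a few Wronskians.

## 1. Previous work and what is new

The theorem reproved here is the main result of Klimeš [K, Theorem 6.5]. His proof uses:

- a sectorial normalization of the confluent Painlevé VI family [K2];
- the confluence theory of linear systems [HLR];
- the braid action on the Painlevé VI cubic, and a birational map from that cubic to the one of Painlevé V;
- Jimbo's asymptotic formula [J], both to identify the symplectic form and to locate the centre manifold.

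Paul and Ramis [PR] rederived the birational maps from groupoids and described them in cluster coordinates. To identify these maps with the wild dynamics of the equation, they follow [K]. I know of no other proof of that identification.

A separate line of work concerns the monodromy data of solutions with given behaviour as $t\to\pm i\infty$. Formulas were conjectured in [LNR, Conjecture C]. Explicit connection formulas were obtained by asymptotic matching in [S1, AK], and the derivation was simplified in [S2, §7]. The paper [S2] also recovers the action of the ordinary monodromy.

**What is new is the proof.** It uses none of the four ingredients above, no connection formula and no special function. It quotes only:

- the classical sectorial normalization and the Painlevé property, which are needed to state the theorem;
- the textbook local theory of linear differential equations.

The idea is as follows. In a suitable gauge, the linear problem has two simple poles, $0$ and $t$, with bounded residues. When the poles separate vertically, one of the coordinates $X,Y$ of the cubic is a Wronskian along a horizontal line between them. The function $W=XY-e_1$ is a product of two Wronskians, each of which sees only one pole. Its asymptotics therefore does not depend on which pole is on top. It follows that the torus rescales $W$, and that a Stokes operator keeps $W$ and replaces $X$ by $e_1/Y$.

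The splitting into two one-pole systems also underlies [S1], and Proposition 3 below is a soft form of the asymptotics computed there. The coordinates $(X,W)$ appear in [LNR, PR]. Lemma 2 is a case of the Hartman–Wintner theorem [HW].

## 2. The theorem

Fix arbitrary $\vartheta_0,\vartheta_1,\vartheta_\infty\in\mathbb C$ and put
$$a_0=2\cos\pi\vartheta_0,\quad a_\infty=2\cos\pi\vartheta_\infty,\quad e_1=e^{\pi i\vartheta_1},\quad \mu=2\vartheta_0+\vartheta_1-1,\quad J=\operatorname{diag}(1,-1).$$
Our $t,\vartheta_1,e_1,X,Y,Z$ are the $\tilde t,\tilde\vartheta_1,\tilde e_1,\tilde X_0,\tilde X_\infty,\tilde X_1$ of [K].

### The nonlinear side

Painlevé V is the system $\dot q=H_p$, $\dot p=-H_q$, where
$$tH=q(q-1)^2p^2-\big[\vartheta_0(q-1)^2+(\vartheta_1-1)q(q-1)+tq\big]p+\tfrac14\big[(\vartheta_0+\vartheta_1-1)^2-(\vartheta_\infty-1)^2\big](q-1).$$
Its solutions are meromorphic on the universal cover of $t\ne0$. Its normal form at infinity is
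$$\dot u=-\Big(1+\frac{4h-\mu}{t}\Big)Ju,\qquad h=u_1u_2. \tag{1}$$
The solutions of (1) are
$$u(t;c)=(c_1E,\ c_2/E),\qquad E=E(t,h)=e^{-t}t^{\mu-4h},\qquad h=c_1c_2 .$$

Let $\Sigma_k=\{|t|>t_*,\ |\arg t+(k+\frac12)\pi|<\pi-\eta\}$ and $\mathbb D=\{|u_1|,|u_2|<\delta\}$. Here $\eta$ and $\delta\le\frac12$ are small and $t_*$ is large.

**Sectorial normalization** (Takano, Shimomura, Yoshida; see [T, Y]). *There are holomorphic maps $\Psi_k:\mathbb D\times\Sigma_k\to\mathbb C^2$, symplectic in $u$, that carry solutions of (1) to solutions of Painlevé V and satisfy*
$$\Psi_k(u,t)=u+O(1/t),\qquad \Psi_{k+2}(u,e^{-2\pi i}t)=\Psi_k(u,t). \tag{2}$$

The *exponential torus* consists of the maps $\mathbf T_\alpha(c)=(e^{\alpha(h)}c_1,\ e^{-\alpha(h)}c_2)$, with $\alpha$ an analytic germ.

Taking the common leading term in (2) to be $u$ loses nothing. Any leading term commutes with the flow of $\dot u=-Ju$, so it has the form $(u_1k_1(h),u_2k_2(h))$. Its Jacobian is $(hk_1k_2)'=1$, so it is some $\mathbf T_\alpha$. Removing it only relabels $c$.

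Put $y_k(t;c)=\Psi_k(u(t;c),t)$. In the variable $x=1/t$, the families $y_0$ and $y_{-1}$ are the upper and lower families of [K]. The *Stokes operator* $\sigma_k$ in the direction $\arg x=k\pi$ is defined by
$$y_{k-1}(t;c)=y_k(t;\sigma_k(c))\quad\text{on }\Sigma_{k-1}\cap\Sigma_k. \tag{3}$$
The *formal monodromy* is $\mathbf N=\mathbf T_{2\pi i(4h-\mu)}$. By (2),
$$y_{k+2}(e^{-2\pi i}t;c)=y_k(t;\mathbf Nc). \tag{4}$$
Set $\mathbf S_1=\sigma_{-1}$ and $\mathbf S_2=\sigma_0$, so that $\sigma_1=\mathbf N^{-1}\mathbf S_1\mathbf N$.

The *total monodromy* is $(\mathbf My)(t)=y(e^{-2\pi i}t)$. On the labels $c$ of $y_0$ it is $\mathbf S_2\mathbf S_1\mathbf N$. We have oriented the Stokes operators so that this identity of [K] holds. The torus, the Stokes operators and $\mathbf M$ generate the *wild monodromy pseudogroup*.

### The linear side

As in [JM, K], Painlevé V governs the isomonodromic deformations of the traceless system
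$$\phi_z=C(z)\phi,\qquad C(z)=\frac{C_0}{z}+\frac{C_1}{z-1}+\frac{C_2}{(z-1)^2}, \tag{5}$$
normalized as follows.

- The eigenvalues of $C_0$ are $\pm\vartheta_0/2$.
- Near $z=1$, the eigenvalues of $C(z)$ are $\pm\frac12\big(\frac{t}{(z-1)^2}+\frac{\vartheta_1}{z-1}\big)+O(1)$.
- $C_\infty=-C_0-C_1$ is lower triangular with diagonal $\frac12\vartheta_\infty J$. (It is diagonal in [K]. The triangular form also covers $\vartheta_\infty=0$.)
- The entry $C_{12}(z)$ is a nonzero multiple of $\frac{z-q}{z(z-1)^2}$, with $q\neq0,1$, and
$$p=C_{11}(q)+\frac{\vartheta_0}{2q}+\frac{t}{2(q-1)^2}+\frac{\vartheta_1}{2(q-1)}.$$

For $\arg t=-\pi$, take a basis of solutions on $\operatorname{Im}z>0$ whose first element decays as $z\to1^-$ and whose second decays as $z\to1^+$. Let $M_0,M_\infty$ be its monodromy matrices along simple positive loops from that half-plane around $0$ and $\infty$. Put
$$X=(M_0)_{22},\qquad Y=(M_\infty)_{22},\qquad Z=\operatorname{tr}M_0M_\infty .$$
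This assigns to each solution $y$ a point $\mathrm{RH}(y)$ of the cubic surface $\mathcal S=\{F=0\}$ of [PS], where
$$F=XYZ+X^2+Y^2-(a_0+e_1a_\infty)X-(a_\infty+e_1a_0)Y-e_1Z+1+e_1a_0a_\infty+e_1^2 .$$
Let $R_k(c)=\mathrm{RH}(y_k(\cdot\,;c))$. We say that an operator $\mathbf O$ on labels *acts as* a map $o$ of $\mathcal S$ if $R_0\circ\mathbf O=o\circ R_0$ wherever $\mathbf O$ is defined.

### Statement

Write $F_X,F_Y,F_Z$ for the partial derivatives, and put
$$W=F_Z=XY-e_1,\qquad H_0=\frac{\log X}{2\pi i}+\frac{\vartheta_0}2 ,$$
with the branch of $H_0$ that vanishes at $X=e^{-\pi i\vartheta_0}$. Define three maps of $(X,Y,Z)$:
$$\mathbf t_\tau=\Big(X,\ \ Y+(\tau-1)\frac WX,\ \ Z-(1-\tau^{-1})\frac{F_Y}X+(2-\tau-\tau^{-1})\frac W{X^2}\Big),$$
$$g_\kappa=\Big(\frac{e_1}Y,\ \ Y+\frac{e_1W}{\kappa Y},\ \ Z+\frac{ZW-YF_Y}{e_1}+\frac{\kappa(YF_X-W)}{e_1^2}-\frac W\kappa\Big),$$
$$m=\big(X-F_X,\ \ Y-F_Y+ZF_X,\ \ Z\big).$$
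In [K], the maps $g_\kappa$, $g_\kappa^{-1}$ and $m$ are called $\tilde g_{0t}^{\circ2}(\cdot\,;\kappa)$, $\tilde g_{t0}^{\circ2}(\cdot\,;\kappa)$ and $\tilde g_{0\infty}^{\circ2}$.

We allow $\tau$ and $\kappa$ to be nonvanishing functions of $X$. In $g_\kappa$, the function $\kappa$ is then evaluated at the image point, that is, at $e_1/Y$. This is how the substitution is carried out in [K, proof of Theorem 6.5(iv)].

**Theorem (Klimeš).**

1. *For $\alpha\in\mathbb C$, the time-$\alpha$ flow of $X^{-1}(W\partial_Y-F_Y\partial_Z)$ on $\mathcal S$ is $\mathbf t_{e^\alpha}=g_{e^{-\alpha}}\circ g_1^{-1}$. For any germ $\alpha$, the torus element $\mathbf T_\alpha$ acts as $\mathbf t_{e^{\alpha(H_0)}}$.*
2. *$\mathbf N$ acts as $n=\mathbf t_{X^4/e_1^2}$.*
3. *$\mathbf N^{-1}\mathbf S_1\mathbf N$ acts as $s=g_{X^2}$, so $\mathbf S_1$ acts as $s_1=nsn^{-1}$. The operator $\mathbf S_2$ acts as $s_2=m\circ g_{e_1^2/X^2}^{-1}$.*
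4. *$\mathbf M$ acts as $s_2s_1n=m$.*
5. *The action of the wild monodromy pseudogroup is generated by $m$ and the maps $g_{e^{-\alpha(H_0)}}$, or equivalently by $s_1$, $s_2$ and the maps $\mathbf t_{e^{\alpha(H_0)}}$. It fixes the singular points of $\mathcal S$. On the smooth locus it faithfully represents the action on non-Riccati solutions.*

As in [K], Riccati solutions are understood to be those lying over singular points of the cubic.

## 3. A polynomial Lax matrix

Put $a=qp-\frac12\vartheta_0$ and $b=\frac12(\vartheta_1-1)-a$, and let
$$A=\begin{pmatrix}-a&p(qp-\vartheta_0)\\-q&a\end{pmatrix},\qquad 
B=\begin{pmatrix}-b&\frac14(\vartheta_\infty-1)^2-b^2\\1&b\end{pmatrix}.$$
These matrices are polynomial in $(q,p)$ and do not involve $t$.

**Lemma 1.** *In the variable $\lambda=t/(1-z)$, a substitution $\psi=\lambda^{-1/2}G(\lambda)\phi$, with $G$ a polynomial matrix, turns (5) into*
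$$\psi_\lambda=\Big(\frac J2+\frac A{\lambda-t}+\frac B\lambda\Big)\psi. \tag{6}$$

*Proof.* In the variable $\lambda$ the system is $\phi_\lambda=L\phi$, where
$$L=\frac{1-z}{\lambda}\,C(z)=\frac{C_2}t+\frac{C_0}{\lambda-t}+\frac{C_\infty}\lambda,\qquad -\det L=\frac14-\frac{\vartheta_1}{2\lambda}+O(\lambda^{-2}).$$
Constant lower triangular conjugations do not change $(q,p)$. Use a diagonal one to get $L_{12}=1-q\lambda/(\lambda-t)$. Since $L_{12}(\infty)\ne0$, a unipotent one then gives $L_{11}(\infty)=-\frac12$. The determinant forces $L_{21}(\infty)=0$.

The vector $(\lambda^{1/2}\phi_2,\ \lambda^{-1/2}\phi_1)$ satisfies the system with matrix
$$\tilde L=\begin{pmatrix}-L_{11}+\frac1{2\lambda}&\lambda L_{21}\\[2pt] \frac1\lambda-\frac q{\lambda-t}&L_{11}-\frac1{2\lambda}\end{pmatrix}.$$
This has simple poles at $t$ and $0$, with exponents $\pm\vartheta_0/2$ and $\pm(\vartheta_\infty-1)/2$. Its value at infinity is upper triangular with diagonal $J/2$. A constant upper unipotent conjugation therefore brings it to the shape (6), with $A_{21}=-q$ and $B_{21}=1$.

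It remains to compute $a=A_{22}$ and $b=B_{22}$, since the exponents then determine $A_{12}$ and $B_{12}$. Comparing the terms in $1/\lambda$ in
$$-\det\tilde L=-\det L-L_{11}/\lambda+O(\lambda^{-2})$$
gives $a+b=\frac12(\vartheta_1-1)$. At $z=q$ the entry $\tilde L_{21}$ vanishes, so the last conjugation does not change $\lambda\tilde L_{22}$ there. At this point,
$$-\frac\lambda2+\frac aq+b=(1-q)C_{11}(q)-\frac12=(1-q)\Big(p-\frac{\vartheta_0}{2q}\Big)-\frac\lambda2+\frac{\vartheta_1-1}2 .$$
Hence $a=qp-\frac12\vartheta_0$. ∎

From now on we use (6), which makes sense for all $(q,p)\in\mathbb C^2$. Let
$$\Delta=e^{\lambda/2}(\lambda-t)^{-a}\lambda^{-b},$$
where $\arg(\lambda-t)-\arg\lambda\to0$ at infinity. By the classical theory of irregular singular points [Si], there are unique solutions
$$f_-=\Delta\Big(\tbinom10+O(\lambda^{-1})\Big)\ \ (-2\pi\le\arg\lambda\le0),\qquad 
f_+=\Delta^{-1}\Big(\tbinom01+O(\lambda^{-1})\Big)\ \ (|\arg\lambda|\le\pi), \tag{7}$$
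and they are holomorphic in $(q,p,t)$. The solution $f_\pm$ decays as $\lambda\to\pm\infty$.

Take a base point far down in the lower half-plane. For $-2\pi<\arg t<0$, define two loops.

- $\Gamma_A$ goes to the far left, comes in horizontally to $t$, circles it positively, and returns.
- $\Gamma_B$ goes to the far right, comes in horizontally to $0$, circles it positively, and returns.

These loops vary continuously with $t$. For $t<0$, the map $z\mapsto\lambda$ sends the upper half-plane to the lower one, and sends $0,\infty,1^-,1^+$ to $t,0,-\infty,+\infty$. So, up to a common diagonal conjugation, continuation along $\Gamma_A$ and $\Gamma_B$ multiplies $(f_-,f_+)$ on the right by $M_0$ and $-M_\infty$ respectively. The sign comes from $\lambda^{-1/2}$. For other values of $\arg t$ we keep deforming the loops. This makes $X,Y,Z$ holomorphic functions of $(q,p,\log t)$.

These functions are constant along solutions of Painlevé V [JM]. Here is a direct check that covers all parameters and all $(q,p)$. We have $tH=-tqp+\operatorname{tr}AB+\text{const}$. With $\omega=(a+bq)/t$, Hamilton's equations give
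$$\dot q=-q+2(1-q)\omega,\qquad t\dot a=A_{12}+qB_{12}.$$
These are the second rows of
$$\dot A=[(\tfrac12+\omega)J+B/t,\ A],\qquad \dot B=[\omega J+A/t,\ B].$$
The first rows follow because $A$ and $B$ are traceless with constant determinants. So (6) is compatible with $\psi_t=(\omega J-\frac A{\lambda-t})\psi$. The last matrix is bounded as $\lambda\to\infty$, so transport in $t$ preserves both the monodromy and the two lines of decaying solutions.

## 4. Three limits

Let $\mathcal B$ be the Banach algebra of continuous square-integrable functions on $\mathbb R$ that vanish at $\pm\infty$, with norm $\max(\|\cdot\|_\infty,\|\cdot\|_2)$.

**Lemma 2.** *Let $V$ be a traceless matrix whose entries lie in $\mathcal B$ and have norm at most $\frac18$. Let $\Delta\neq0$ satisfy $\Delta'=(\frac12+V_{11})\Delta$. Then $\psi'=(\frac12J+V)\psi$ has unique solutions $\Delta j_-$ and $\Delta^{-1}j_+$ with $j_-(-\infty)=\binom10$ and $j_+(+\infty)=\binom01$. The functions $j_\pm$ are bounded, are Lipschitz in $V$ for the supremum norm on $j_\pm$, and are constant when $V=0$.*

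*Proof.* The ratio $r=\psi_2/\psi_1$ must satisfy $r'=-r+V_{21}-2V_{11}r-V_{12}r^2$. We solve this in the form
$$r(\lambda)=\int_0^\infty e^{-v}\,\big(V_{21}-2V_{11}r-V_{12}r^2\big)(\lambda-v)\,dv .$$
The right side maps the unit ball of $\mathcal B$ into itself with Lipschitz constant at most $\frac12$. So it has a fixed point, which is Lipschitz in $V$. Put
$$j_-(\lambda)=\exp\Big(\int_{-\infty}^\lambda V_{12}\,r\Big)\binom1{r(\lambda)}.$$
By Cauchy–Schwarz, $j_-$ has the stated properties. For $j_+$, reverse $\lambda$ and exchange the two components. Uniqueness holds because two solutions that decay at the same end have zero Wronskian. ∎

We apply the lemma to (6) on horizontal lines, with $(q,p)$ in a bounded set. On a line at distance at least $\rho\ge1$ from a pole, that pole contributes $O(\rho^{-1/2})$ to the norm of $V$.

Let $\ell$ be a horizontal line at distance at least $\rho$ from both poles, with $\rho$ large. Continue $f_-$ along $\ell$ from the left end, and $f_+$ from the right end. By uniqueness, these are the solutions of Lemma 2 for two branches of $\Delta$. The ratio of the branches is $e^{2\pi i\nu}$, where $\nu$ is the sum of $a$ (if $t$ lies below $\ell$) and $b$ (if $0$ lies below $\ell$). Their Wronskian is therefore
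$$\det{}_{\ell}(f_-,f_+)=e^{2\pi i\nu}\big(1+O(\rho^{-1/2})\big). \tag{8}$$

The left side does not change when $\ell$ moves without crossing a pole. Moving $\ell$ down to infinity gives $\det(f_-,f_+)=1$ at the base point. So the monodromy matrix $M$ of any loop $\Gamma$ has entries
$$M_{22}=\det(f_-,f_+^\Gamma),\qquad M_{21}=\det(f_-,f_-^\Gamma),\qquad M_{12}=\det(f_+^\Gamma,f_+), \tag{9}$$
where $f^\Gamma$ is the continuation of $f$ along $\Gamma$.

The large positive loop has monodromy $-M_0M_\infty$. Moving $\ell$ up to infinity therefore gives $(M_0M_\infty)_{22}=-e^{2\pi i(a+b)}=e_1$. Write
$$M_0=\begin{pmatrix}a_0-X&\beta_0\\\gamma_0&X\end{pmatrix},\qquad M_\infty=\begin{pmatrix}a_\infty-Y&\beta_\infty\\\gamma_\infty&Y\end{pmatrix}.$$
From the two determinants, and from the trace and the $(2,2)$ entry of $M_0M_\infty$, we get
$$\begin{pmatrix}\beta_0\gamma_0&\beta_0\gamma_\infty\\\beta_\infty\gamma_0&\beta_\infty\gamma_\infty\end{pmatrix}
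=Q:=\begin{pmatrix}X(a_0-X)-1&Z-e_1-(a_0-X)(a_\infty-Y)\\-W&Y(a_\infty-Y)-1\end{pmatrix}. \tag{10}$$
Expanding shows that $\det Q=F$, which recovers the equation of $\mathcal S$.

Put $\xi(h)=e^{2\pi ih-\pi i\vartheta_0}$.

**Proposition 3.** *There is an entire function $w_1$ such that, for $-2\pi<\arg t<0$ and locally uniformly in $(q,p)\in\mathbb C^2$,*
$$\begin{aligned}
X&\to\xi(qp)&&\text{as }\operatorname{Im}t\to-\infty,\\
Y&\to e_1/\xi(qp)&&\text{as }\operatorname{Im}t\to+\infty,\\
E(t,qp)\,W&\to q\,w_1(qp)&&\text{in both cases.}
\end{aligned}$$

*Proof.* Let $\ell$ be the horizontal line midway between the poles. If $t$ is below $\ell$, then (9) says that $X=\det_\ell(f_-,f_+)$. If $0$ is below $\ell$, it says that $-Y=\det_\ell(f_-,f_+)$. Now (8) gives the first two limits, since $e^{2\pi ia}=\xi(qp)$ and $-e^{2\pi ib}=e_1/\xi(qp)$.

For the third, use $W=-\beta_\infty\gamma_0$ from (10). Fix a large $\rho$ and put $\zeta=\lambda-t$. Continue $f_-$ from the left along the line $\operatorname{Im}\zeta=-\rho$. Let $\Pi$ be the transport matrix of (6) once around the circle $|\zeta|=\rho$, starting at $\zeta=-i\rho$. By (9),
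$$\gamma_0=\Delta^2\det(j_-,\Pi j_-)=e^t\lambda^{-2b}\cdot e^{\zeta}\zeta^{-2a}\det(j_-,\Pi j_-)\qquad\text{at }\zeta=-i\rho .$$

As $|\operatorname{Im}t|\to\infty$, the term $B/\lambda$ tends to zero, both in $\mathcal B$ on the line and uniformly on the circle. So $j_-$ and $\Pi$ tend to their counterparts for the one-pole system $\psi_\zeta=(\frac12J+A/\zeta)\psi$. On the line we have $-2\pi<\arg\lambda<0$. Hence $\lambda^{-2b}/t^{-2b}\to1$ at $\zeta=-i\rho$, for either sign of $\operatorname{Im}t$. Thus
$$e^{-t}t^{2b}\gamma_0\to\gamma(A),$$
where the limit depends only on $A$.

Argue in the same way with $f_+$, the line $\operatorname{Im}\lambda=-\rho$ and the circle $|\lambda|=\rho$. On that line $|\arg(\lambda-t)|<\pi$, so for either sign of $\operatorname{Im}t$,
$$-(e^{\pi i}t)^{-2a}\beta_\infty\to\beta(B),$$
where the limit depends only on $B$. Since $2b-2a=\mu-4qp$, we obtain
$$E(t,qp)\,W\to e^{2\pi ia}\gamma(A)\beta(B).$$

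This limit is entire in $(q,p)$, being a locally uniform limit of entire functions. The substitution $(q,p)\mapsto(\tau q,p/\tau)$ fixes $a$ and $B$, and conjugates $A$ by $D=\operatorname{diag}(1,\tau)$. In the one-pole system it replaces $j_-$ by $Dj_-$ and $\Pi$ by $D\Pi D^{-1}$, so it multiplies $\gamma(A)$ by $\tau$. An entire function with this homogeneity has the form $q\,w_1(qp)$. ∎

## 5. The Riemann–Hilbert map in normal coordinates

We first simplify the maps in the theorem. With $W^*=(X+\delta_X)(Y+\delta_Y)-e_1$, Taylor's formula reads
$$F(X+\delta_X,Y+\delta_Y,Z+\delta_Z)=F+\delta_XF_X+\delta_X^2+\delta_Y(F_Y+Z\delta_X)+\delta_Y^2+\delta_ZW^*. \tag{11}$$

- For $\mathbf t_\tau$ we have $\delta_X=0$, $\delta_Y=(\tau-1)W/X$ and $W^*=\tau W$.
- For $g_\kappa$ we have $\delta_X=-W/Y$, $\delta_Y=e_1W/(\kappa Y)$ and $W^*=e_1^2W/(\kappa Y^2)$.

In both cases, setting the right side of (11) equal to $F$ and solving for $\delta_Z$ gives the third component displayed in §2. So both maps preserve $\mathcal S$. On $\mathcal S$, the coordinates $Y$ and $Z$ are rational functions of $(X,W)$. In these birational coordinates, with $s=g_{X^2}$,
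$$\mathbf t_\tau:(X,W)\mapsto(X,\tau W),\qquad s:(X,W)\mapsto(e_1/Y,\ W),\qquad g_\kappa=\mathbf t_{X^2/\kappa}\circ s. \tag{12}$$
In particular, $g_\kappa^{-1}$ sends $(Y,W)$ to $(e_1/X,\ \kappa W/X^2)$. It is thus given by the formula for $g_{e_1^2/\kappa}$ with the roles of $X$ and $Y$ exchanged, which is the formula in [K].

Next take $\delta_X=\delta_Z=0$ and $\delta_Y=-W/X$ in (11), and put $U=W-XF_Y$. This gives
$$X^2F+WU=P(X):=(X^2-a_0X+1)(X^2-e_1a_\infty X+e_1^2).$$
The functions $(X,W,U)$ are coordinates on $\{X\ne0\}\subset\mathbb C^3$, and there $\mathcal S$ is the surface $WU=P(X)$.

**Proposition 4.** *There is a holomorphic function $w_2$ on $|h|<\delta^2$ such that, in the coordinates $(X,W,U)$,*
$$R_0(c)=s(R_1(c))=\big(\xi(h),\ c_1w_1(h),\ c_2w_2(h)\big),\qquad h=c_1c_2. \tag{13}$$

*Proof.* For $k=0,1$, let $\mathcal R_k(u,t)$ be the point $(X,Y,Z)$ attached to $(q,p)=\Psi_k(u,t)$ at time $t$. It is holomorphic on $\mathbb D\times\Sigma_k$ and constant along solutions of (1).

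Fix $u\in\mathbb D$ and a large $t_0$ near the bisector of $\Sigma_k$. Follow the curve
$$\frac{dt}{dv}=\frac{\mp i}{1+(4h-\mu)/t},\qquad t(0)=t_0,\quad v\ge0,$$
with the upper sign for $k=0$ and the lower sign for $k=1$. The curve is almost vertical. So it stays in $\Sigma_k\cap\{-2\pi<\arg t<0\}$, and $\operatorname{Im}t\to\mp\infty$ along it.

Along this curve $E(t,h)=e^{\pm iv}E(t_0,h)$. Hence the solution of (1) through $(u,t_0)$ stays in $\mathbb D$, and it returns to $u$ at the times $t_l=t(2\pi l)$. Therefore $\mathcal R_k(u,t_0)=\mathcal R_k(u,t_l)$ for all $l\in\mathbb N$.

By (2), $(q_l,p_l)=\Psi_k(u,t_l)=u+O(1/t_l)$. It follows that
$$E(t_l,q_lp_l)=E(t_0,h)\,t_l^{O(1/t_l)}\to E(t_0,h).$$
Letting $l\to\infty$ in Proposition 3, we find at $(u,t_0)$ that
$$X\circ\mathcal R_0=\xi(h),\qquad Y\circ\mathcal R_1=\frac{e_1}{\xi(h)},\qquad W\circ\mathcal R_k=\frac{u_1w_1(h)}{E}=c_1w_1(h).$$
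By the identity theorem, these equalities hold on all of $\mathbb D\times\Sigma_k$.

By (12), both $\mathcal R_0$ and $s\circ\mathcal R_1$ thus have $X=\xi(h)$ and $W=c_1w_1(h)$. Since $P(\xi(h))\not\equiv0$, the equation $WU=P(X)$ shows that $w_1\not\equiv0$. It also gives $U=c_2w_2(h)$, where $w_2=P(\xi(h))/(hw_1(h))$. The function $w_2$ has no poles, because $U$ is holomorphic. ∎

## 6. Proof of the theorem

**Parts 1 and 2.** By (12), the maps $\mathbf t_{e^\alpha}=g_{e^{-\alpha}}\circ g_1^{-1}$ form a one-parameter group. Differentiating the formula for $\mathbf t_{e^\alpha}$ at $\alpha=0$ gives the stated vector field.

By (13), $H_0\circ R_0=h$, and $\mathbf T_\alpha$ fixes $X$ and multiplies $W$ by $e^{\alpha(h)}$. So $\mathbf T_\alpha$ acts as $\mathbf t_{e^{\alpha(H_0)}}$. For $\mathbf N$, the multiplier is $e^{2\pi i(4h-\mu)}=\xi(h)^4/e_1^2$.

**The total monodromy.** We show that
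$$\mathrm{RH}(\mathbf My)=m(\mathrm{RH}(y)) \tag{14}$$
for every solution $y$. This is the usual braid computation.

For real $t$, take straight loops from below to the two poles. Let $(M,M')$ be the monodromy matrices of (5) for the left and the right pole, and put $K=MM'$. At $\arg t=-\pi$ this pair is $(M_0,M_\infty)$, so $K_{22}=e_1$ and $\operatorname{tr}K=Z$.

As $\arg t$ decreases to $-3\pi$, the poles make two half-turns. In each, the left pole passes above the right one. This disturbs neither the loop to the right pole nor the large loop, so $(M,M')$ becomes $(M',M'^{-1}K)$. By Cayley–Hamilton,
$$M'^{-1}K=(\operatorname{tr}M')K-ZM'+M^{-1}.$$
Taking $(2,2)$ entries for the two half-turns in succession gives
$$X^{\rm new}=e_1a_\infty-ZY+a_0-X=X-F_X,$$
$$Y^{\rm new}=e_1a_0-ZX^{\rm new}+a_\infty-Y=Y-F_Y+ZF_X .$$
Since $Z$ is unchanged, this proves (14).

**Parts 3 and 4.** By (3), $R_{k-1}=R_k\sigma_k$. With (13) this gives
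$$R_0\sigma_1=sR_1\sigma_1=sR_0 .$$
So $\sigma_1=\mathbf N^{-1}\mathbf S_1\mathbf N$ acts as $s$.

By (4) and (14), $R_{-1}\mathbf N=mR_1$. Hence
$$R_0\mathbf S_2=R_{-1}=mR_1\mathbf N^{-1}=ms^{-1}n^{-1}R_0 .$$
By (12), $ns=g_{e_1^2/X^2}$, so $\mathbf S_2$ acts as $s_2=m(ns)^{-1}$. Finally, $s_2s_1n=m(ns)^{-1}ns=m$, which is the action of $\mathbf M$ by (14).

**Part 5: generators.** We have shown that the generators act as $s_1,s_2,m$ and the maps $\mathbf t_{e^{\alpha(H_0)}}$. The torus of the lower sector adds nothing: since $R_{-1}=s_2R_0$, it acts by the conjugates of the torus maps under $s_2$.

The maps $n$ and $\mathbf t_{X^2}$ belong to the torus. We also have
$$m=s_2s_1n,\qquad s_1=nsn^{-1},\qquad g_{e^{-\alpha(H_0)}}=\mathbf t_{e^{\alpha(H_0)}}\,\mathbf t_{X^2}\,s .$$
So each of the two lists in the theorem generates the action.

**Part 5: singular points.** At a singular point, $F_X=F_Y=W=0$, and in particular $XY=e_1\ne0$. The formulas in §2 show that $\mathbf t_\tau$, $g_\kappa$ and $m$ fix such a point.

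**Part 5: faithfulness.** The maps $R_0$ and $\mathrm{RH}$ intertwine the two actions. It therefore suffices to show that a smooth point of $\mathcal S$ comes from at most one label $c$, and from at most one solution.

*Labels.* Suppose that $R_0(c)=R_0(c')$ with $c\ne c'$, and say $c\ne0$. Since $\xi$ is injective on $|h|<\delta^2$, we have $c_1c_2=c_1'c_2'$. If $W$ or $U$ were nonzero at the image point, (13) would force $c=c'$. So $W=U=0$ there. Differentiate the identity $WU=P(\xi(h))$ at $c$, where $dh\ne0$. This gives $P'(X)=0$, so the image point is singular.

*Solutions.* This is the classical uniqueness argument for the inverse monodromy problem. Recall that $F=\det Q$. At a smooth point $Q\ne0$, so (10) determines $(M_0,M_\infty)$ up to diagonal conjugation.

Moreover, neither matrix is scalar. If $M_0=\pm I$, then $Q_{12}=Q_{21}=0$, and $Q_{11}=-(X\mp1)^2$ vanishes to second order, so $dF=0$. The same argument applies to $M_\infty$.

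Take two solutions over one smooth point, and a time $t<0$ at which both are finite. Rescale the bases (7) to get fundamental matrices $\Phi,\Phi^*$ with the same monodromy. Then $\Phi^*\Phi^{-1}$ is single-valued.

Near a pole, with local coordinate $\zeta$ and exponents $\pm\theta/2$ where $\operatorname{Re}\theta\ge0$, Frobenius theory gives
$$\Phi=\mathcal H(\zeta)\,\zeta^{\theta J/2}\zeta^{\mathcal N}\Omega ,$$
with $\mathcal H$ holomorphic and invertible and $\Omega$ constant. If $\theta\notin\mathbb Z$, then $\mathcal N=0$. If $\theta\in\mathbb Z$, we may take $\mathcal N=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, because the monodromy is not scalar. The monodromy determines $\Omega$ up to a left factor. This factor is diagonal in the first case and a combination of $I$ and $\mathcal N$ in the second. In both cases it can be absorbed into $\mathcal H$.

Thus $\Phi^*\Phi^{-1}$ is entire. By (7), used in both half-planes, it tends to a diagonal matrix at infinity, so it is constant. It is scalar because $B_{21}=1$ in both systems. The two systems therefore have the same matrix $A$. This matrix is nonzero since $M_0\ne I$, and a nonzero $A$ determines $(q,p)$. So the two solutions coincide. ∎

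**Remark.** The two facts that [K] derives from Jimbo's formula can be read off from (13). First, the centre manifold $c=0$ corresponds to the point $X=e^{-\pi i\vartheta_0}$, $W=U=0$. Second, $R_0$ pulls back the symplectic form $\frac{dY\wedge dX}{2\pi i\,W}=\frac{dW\wedge dX}{2\pi i\,WX}$ to $dc_1\wedge dc_2$.
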